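\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\ty}{\mathfrak{t}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{\baselineskip}{-.5em}{\normalfont\bfseries}}
\makeatother
\newenvironment{proof}{\par\medskip\noindent\emph{Proof.} }{\hfill$\square$\par\medbreak}

\begin{document}

\title{On the classification of Lie groupoids, regular or not}
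\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moerdijk classified regular Lie groupoids as extensions of foliation groupoids by bundles of Lie groups. We give a classification which needs no regularity. Every Lie groupoid over a manifold $M$ has a \emph{type}, which consists of its Lie algebroid, a pseudogroup of automorphisms of this algebroid, and a sheaf of groups with an outer action and an exponential map. A type can also be given abstractly, and it determines a topological groupoid $E$ over $M$ and an abelian $E$-sheaf $\cZ$. We prove that it is the type of a Lie groupoid if and only if a class in $H^3(E,M;\cZ)$ vanishes, and that the groupoids of this type then form a principal homogeneous space under $H^2(E,M;\cZ)$. The obstruction to expanding a groupoid from a complete transversal $T$ to $M$ lies in $H^2(M,T;\cZ)$, and the expansions are classified by $H^1(M,T;\cZ)$. An example shows that relative cohomology is needed for the expansion problem already in the regular case.
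\end{abstract}

\tableofcontents

\section*{Introduction}

A Lie groupoid $G$ over a manifold $M$ partitions $M$ into orbits and attaches an isotropy group to each point. It is called regular if the dimension of the orbits is locally constant. The groupoids of foliations and of principal bundles are regular. Those of most group actions and of most Poisson manifolds are not.

Regular groupoids were classified by Moerdijk \cite{Mo}. Such a groupoid is an extension of a foliation groupoid by the bundle formed by the identity components of its isotropy groups. Taking the two ends of the extension as given, he describes the extensions over a complete transversal $T$ by a cohomology set of degree two, non-abelian in general. He describes the passage from $T$ to $M$ by an obstruction class and a principal action of bitorsors. Without regularity neither end of the extension is a manifold, and \cite{Mo} expresses doubt that arbitrary Lie groupoids admit a systematic classification.

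In this paper we give a classification of the same kind for all Lie groupoids. In place of the isotropy bundle we use the sheaf $\cC$ of local sections of $G$ which commute with all arrows close to the units. Let $A$ be the Lie algebroid of $G$. The local bisections of $G$ act on $A$ through a pseudogroup, and $\cC$ is the kernel of this action. The pseudogroup has an outer action on $\cC$, and the exponential maps the sheaf $\zz$ of central sections of $A$ to the centre $\cZ$ of $\cC$. We call these data the \emph{type} of $G$. They can be axiomatized without reference to $G$, and without assuming that $A$ is integrable (\ref{types}). A type determines a topological groupoid $E$ over $M$ which acts on $\cZ$. For the type of $G$, this is the quotient of $G$ by the values of the sections of $\cC$.

Our main result is Theorem \ref{main}. It says that \emph{a type is realized by a Lie groupoid if and only if a canonical class in
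\[H^3(E,M;\cZ)\]
vanishes, and that the isomorphism classes of its realizations then form a principal homogeneous space under
\[H^2(E,M;\cZ).\]}%
These are the usual abelian sheaf cohomology groups of a topological groupoid, relative to its space of objects. No regularity, properness or connectedness is assumed. The algebroid and the pseudogroup are part of the input, as the bundle of groups and the foliation groupoid are in \cite{Mo}; we do not classify them.

We also solve the problem of expansion from a complete transversal $T$ for arbitrary groupoids. The obstruction lies in $H^2(M,T;\cZ)$ and the solutions are classified by $H^1(M,T;\cZ)$ (Theorem \ref{transversal}). The same argument applies to the extensions studied in \cite{Mo} (Theorem \ref{regular}). There the obstruction has to be taken relative to $T$ as well: Example \ref{counter} shows that Corollary 5.2 of \cite{Mo} needs this correction.

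Since \cite{Mo}, groupoid extensions have been studied by Tu \cite{Tu} for abelian kernels, and by Laurent-Gengoux, Sti\'enon and Xu \cite{LSX} and Ginot and Sti\'enon \cite{GS} for non-abelian ones. In these works the extension is a principal bundle over its quotient, whereas our map $G\to E$ need not be one. For groupoids with connected source fibres and a given algebroid, existence is decided by the theorem of Crainic and Fernandes \cite{CF}, and the groupoids are classified as quotients of the source simply connected one \cite{MM,GL}. This does not cover disconnected source fibres, which are the rule after restriction to a transversal. Mackenzie \cite{Mac} gave a cohomological obstruction to integrability in the transitive case.

Several ideas in the proofs come from elsewhere. The discreteness condition in the definition of a type is modelled on \cite{CF}. Our charts for $E$ imitate the bisubmersions of Androulidakis and Skandalis \cite{AS}, and a related holonomy groupoid of a Lie algebroid is studied by Joshi and Villatoro \cite{JV}. Morita maps of algebroids go back to Ginzburg \cite{Gin}. The use of sheaves on a category of such maps follows Carchedi's treatment of \'etale stacks \cite{Ca}. Section \ref{sec:topos} is a relative form of Giraud's obstruction theory \cite{Gir}.

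The paper has two parts. The first presents every Lie groupoid as an extension in a topos of sheaves on Lie algebroids, and determines exactly which extensions in this topos are Lie groupoids (Theorem \ref{rep}). The second classifies these extensions, and then turns to transversals and to the regular case.

\part{Lie groupoids as extensions}

\section{Sheaves on Lie algebroids}
Throughout, $A$ is a Lie algebroid over $M$, and $B$ is a variable Lie algebroid over a manifold $U$. Anchors are written $\rho$.

\subsection{Conventions.}
Base manifolds are Hausdorff and second countable, and their components may have different dimensions. Manifolds of arrows need not be Hausdorff or second countable (but see \ref{remarks}). A product $gh$ is defined when $sg=th$.

We use local Lie theory in the following form \cite[Theorem 1.1]{CMS}: the Lie functor is an equivalence from the category of local Lie groupoids, with germs of homomorphisms along the units, to the category of Lie algebroids. We write $W_B$ for a local Lie groupoid integrating $B$, and $W=W_A$. These are shrunk towards the units whenever necessary, so that the products of bounded length occurring below are defined and associative. The base map of a morphism $\phi:B\to A$ is written $\bar\phi$, and its local integration is again written $\phi$.

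\subsection{Morita maps.}
A morphism $\phi:B\to A$ is a \emph{Morita map} if at each point it induces isomorphisms on the kernels and on the cokernels of the anchors. Equivalently, $\bar\phi$ is transverse to the anchor of $A$, and $B$ is the pullback algebroid $\bar\phi^{\,!}A=TU\times_{TM}A$. In this case $W_B=U\times_MW\times_MU$ near the units.

Let $H$ be either $W$ or a Lie groupoid with algebroid $A$. For a smooth map $h:U\to H$ with $sh=\bar\phi$, let $h\cdot\phi:B\to A$ be the derivative of the local homomorphism
\[\gamma\mapsto h(t\gamma)\,\phi(\gamma)\,h(s\gamma)^{-1}.\]
On the kernel and the cokernel of the anchor at $u$, it is $\phi$ followed by the adjoint, respectively the normal, action of $h(u)$. So $h\cdot\phi$ is a Morita map if $\phi$ is one.

\subsection{The topos $\cS$.}\label{topos}
Lie algebroids and Morita maps form an essentially small site, in which $B$ is covered by its restrictions to the members of an open cover of $U$. Let $\cS$ be the topos of sheaves on this site. We identify $B$ with the sheaf it represents.

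Let $p:N\to M$ be a submersion, where $N$ need not be Hausdorff or second countable. Put
\[\hat N(B)=\{(\phi,n)\mid \phi:B\to A\mbox{ a Morita map},\ n:U\to N\mbox{ smooth},\ pn=\bar\phi\}.\]
Locally on $N$ this sheaf is represented by $p^!A$. The functor $N\mapsto\hat N$ is fully faithful from submersions over $M$ to $\cS/A$, and it preserves fibred products over $M$. It applies in particular to sheaves on $M$, viewed as \'etale spaces.

The \emph{space} $|F|$ of an object $F$ of $\cS$ is the colimit of the base manifolds $U$ over all maps $B\to F$. The functor $|-|$ is left adjoint to $Y\mapsto(B\mapsto C^0(U,Y))$, so it preserves colimits, and $|\hat N|=N$. If $F$ lies over $A$ and $S$ is a sheaf on $M$, then maps $F\to\hat S$ over $A$ are the same as continuous maps $|F|\to S$ over $M$.

\subsection{\'Etale maps.}
A map $F\to F'$ in $\cS$ is \emph{\'etale} if it has the following property. Let $a\in F'(B)$, let $j:B'\to B$ be a Morita map, let $u'$ be a point of the base $U'$ of $B'$, and let $b'\in F(B')$ lift $aj$. Then there is a unique germ at $\bar j(u')$ of a lift $b$ of $a$ such that $bj=b'$ near $u'$.

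Equivalently, the pullback of $F$ along each $B\to F'$ is of the form $\hat S$ for a sheaf $S$ on $U$, namely the sheaf of lifts. \'Etale maps are stable under pullback and composition, and any map between two objects which are \'etale over $F'$ is \'etale.

A subsheaf is \emph{open} if its inclusion is \'etale, that is, if its pullback to each $B$ is the restriction of $B$ to an open set. The open subsheaves of $F$ correspond to the open sets $\Omega\subset|F|$, and we write them $F|_\Omega$. The image of an \'etale map is open.

\subsection{Lemma.}\label{lifting}
\emph{Let $H$ be $W$ or a Lie groupoid with algebroid $A$, viewed over $M$ by its source map. Then the map}
\[\hat H\to A\times A,\qquad(\phi,h)\mapsto(\phi,h\cdot\phi),\]
\emph{is \'etale.}

\begin{proof}
Let $\phi,\psi:B\to A$ and $j:B'\to B$ be Morita maps, let $h':U'\to H$ satisfy $\psi j=h'\cdot(\phi j)$, and let $u'\in U'$. Put $N=\{(v,\gamma)\in U'\times W_B\mid s\gamma=\bar j(v)\}$, and define, near the point $n_0=(u',1)$,
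\[p(v,\gamma)=t\gamma,\qquad k(v,\gamma)=\psi(\gamma)\,h'(v)\,\phi(\gamma)^{-1}.\]
By transversality of $\bar j$, the map $p:N\to U$ is a submersion near $n_0$. Any $h$ with $\psi=h\cdot\phi$ and $h\bar j=h'$ satisfies $hp=k$ near $n_0$. This proves uniqueness.

For existence, let $(v_1,\gamma_1)$ and $(v_2,\gamma_2)$ be close to $n_0$, and let $\delta:t\gamma_1\to t\gamma_2$ be close to the unit. Since $W_{B'}$ is the pullback of $W_B$, we have $\gamma_2^{-1}\delta\gamma_1=j(\epsilon)$ for an arrow $\epsilon:v_1\to v_2$ close to $1_{u'}$. The hypothesis gives $\psi j(\epsilon)\,h'(v_1)=h'(v_2)\,\phi j(\epsilon)$, that is,
\[\psi(\delta)\,k(v_1,\gamma_1)=k(v_2,\gamma_2)\,\phi(\delta).\]
Taking for $\delta$ a unit shows that $k=hp$ near $n_0$ for a smooth map $h$. Clearly $h\bar j=h'$ near $u'$, and the identity for general $\delta$ says that $\psi=h\cdot\phi$.
\end{proof}

\subsection{Central sections.}
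Let $\zz(B)$ be the space of sections $\xi$ of $B$ with $[\xi,\beta]=0$ for all local sections $\beta$. By the Leibniz rule they take values in $\ker\rho$. The flow of the derivation $[\beta,-]$ is given by conjugation with bisections. Hence a section $\xi$ of $\ker\rho$ is central if and only if
\begin{equation}\label{eq:ad}
\Ad_\gamma\xi(s\gamma)=\xi(t\gamma)\qquad\mbox{for all $\gamma$ near the units.}
\end{equation}
We also write $\zz$ for the sheaf on $M$ of central sections of $A$. The symbol $\exp$ denotes the exponential map of the isotropy Lie algebras.

\subsection{Lemma.}\label{small}
\emph{For $x\in M$ there are arbitrarily small open neighbourhoods $O$ of $0_x$ in $A$ and $V$ of $1_x$ in $W$, the fibres of $O$ being balls around zero, with the following properties. The map $\exp$ is injective on $O\cap\ker\rho$, and $\xi\mapsto\exp\xi$ is a bijection from the local sections of $\zz$ with values in $O$ to the local sections $h$ of $s$ with values in $V$ and $h\cdot\id=\id$.}

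\begin{proof}
Choose a frame $\alpha_1,\dots,\alpha_r$ of $A$ near $x$. Let $\Exp(y,a)$ be the image of $1_y$ under the time one flow of the right invariant vector field of $\sum a_i\alpha_i$. This is a diffeomorphism from a small neighbourhood $O=U_0\times\{|a|<\varepsilon\}$ of $0_x$ onto a neighbourhood $V$ of $1_x$, and it agrees with $\exp$ on $\ker\rho$.

Suppose that $\Exp(y,a)$ has target $y$. Then $X=\sum a_i\rho(\alpha_i)$ has a trajectory of period one through $y$. We apply the usual period bound (cf.\ \cite{Y}). If $O$ is small, the trajectory lies in a convex chart on which $X$ has Lipschitz constant $L<1$. Let $m$ be its maximal speed. Its diameter is at most $m$, so any two of its velocities differ by at most $Lm$. Their mean is zero, so $m\le Lm$ and $m=0$. Thus $(y,a)\in\ker\rho$.

It follows that the sections $h$ of $V$ with $th=\id$ are exactly the sections $\exp\xi$ with $\xi$ in $O\cap\ker\rho$. The equation $h\cdot\id=\id$ says that $\exp(\Ad_\gamma\xi(s\gamma))=\exp\xi(t\gamma)$ for $\gamma$ near the units. This is equivalent to (\ref{eq:ad}).
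\end{proof}

\subsection{Consequences.}\label{conseq}
(i) \emph{A Morita map $\psi:B\to A$ identifies the sheaf of central sections of $B$ with $\bar\psi^{-1}\zz$.} Indeed, central sections pull back to central sections by (\ref{eq:ad}). Conversely, let $\xi$ be a central germ of $B$, scaled so as to be small. Then $\exp(\psi\xi)\cdot\psi=\psi$. By Lemma \ref{lifting}, $\exp(\psi\xi)$ is the pullback of a unique germ $h$ with $h\cdot\id=\id$. By Lemma \ref{small}, $\xi$ is therefore the pullback of a unique germ in $\zz$.

(ii) \emph{If $h,h':U\to W$ have values close enough to $1_x$ and $h\cdot\phi=h'\cdot\phi=\psi$, then}
\[h'=\exp(\psi\xi)\,h\]
\emph{for a unique $\xi\in\zz(B)$ such that $\psi\xi$ has values in $O$.} This follows in the same way, because $h'h^{-1}$ fixes $\psi$.

\section{Adjoint relations}
In this section we introduce the objects which replace foliation groupoids.

\subsection{Definition.}
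An \emph{adjoint relation} on $A$ is an equivalence relation $R\subset A\times A$ in $\cS$ which is an open subsheaf. Its two projections are written $s$ and $t$. We let $R_n\subset A^{n+1}$ be the open subsheaf of tuples $(\phi^0,\dots,\phi^n)$ of mutually related maps.

By Lemma \ref{lifting}, a Lie groupoid $G$ with algebroid $A$ defines an adjoint relation $R_G$, in which $\phi$ is related to $\psi$ if locally $\psi=h\cdot\phi$ for a map $h$ into $G$.

\subsection{Lemma.}\label{points}
\emph{Let $F$ be \'etale over $A^{n+1}$. Each point of $|F|$ is the image of a point $x\in U_0\subset M$ under a section $A|_{U_0}\to F$ which lies over a tuple $(\iota,\chi^1,\dots,\chi^n)$, where $\iota$ is the inclusion.}

\begin{proof}
Represent the point by $u\in U$ and $b\in F(B)$, lying over $(\phi^0,\dots,\phi^n)$. Let $U_1=U\times_MW$, formed with $\bar\phi^0$ and $s$, and let $w:U_1\to W$ be the projection. Let $q:B_1\to B$ be the pullback of $B$ to $U_1$, and let $i:B\to B_1$ be the section of $q$ given by the units. The tuple $(w\cdot\phi^0q,\phi^1q,\dots,\phi^nq)$ restricts along $i$ to the given one. Since $F$ is \'etale, $b$ extends to a lift $b_1$ of this tuple near $\bar i(u)$.

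The base map $tw$ of $w\cdot\phi^0q$ is a submersion near $\bar i(u)$. A local section of it through $\bar i(u)$ lifts to a Morita map $\sigma:A|_{U_0}\to B_1$ with $(w\cdot\phi^0q)\sigma=\iota$. Then $b_1\sigma$ is the required section.
\end{proof}

\subsection{Charts.}\label{charts}
Represent a point of $|R_n|$ as in the lemma. Put
\[N=\{(y,w_1,\dots,w_n)\in U_0\times W^n\mid sw_i=\bar\chi^i(y)\},\]
and define $\kappa:\hat N\to A^{n+1}$ by
\[\kappa(\phi,h_1,\dots,h_n)=(\phi,\ h_1\cdot\chi^1\phi,\ \dots,\ h_n\cdot\chi^n\phi).\]
This map is \'etale by Lemma \ref{lifting}. After shrinking $N$ around its \emph{centre} $(x,1,\dots,1)$, its image is an open subsheaf of $R_n$ containing the given point. We call $\kappa$ a \emph{chart} at this point.

\subsection{The groupoid $E$.}
\emph{The space $E=|R|$ is a topological groupoid over $M$, with nerve $E_n=|R_n|$.}

To see this, take a disjoint union of charts covering $R$. It gives a submersion $N\to M$ and an \'etale epimorphism $\hat N\to R$ over $A$. Then $\hat N\times_R\hat N=\hat N'$ for a manifold $N'$ whose two projections to $N$ are local diffeomorphisms. So $E$ is the quotient of $N$ by $N'$, and the quotient map is open. Now $R_n$ is the $n$-fold fibred power of $s:R\to A$. Hence $|R_n|$ is the quotient of the $n$-fold fibred power of $N$ over $M$ by that of $N'$. As $N\to E$ is open, this is the $n$-fold fibred power of $E$ over $M$. The groupoid structure of $R$ therefore passes to $E$.

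\subsection{Remark.}
The following description will not be used in the proofs. \emph{If $M$ has constant dimension, adjoint relations correspond to the pseudogroups $\Gamma$ of local automorphisms of $A$ which contain $\sigma\cdot\id$ for all local bisections $\sigma$ of some neighbourhood of $M$ in $W$.}

Given $R$, let $\Gamma$ consist of the automorphisms $\chi$ with $(\iota,\chi)\in R$. Given $\Gamma$, let $R$ consist of the pairs which are locally of the form $(\phi,h\cdot\chi\phi)$, with $\chi\in\Gamma$ and $h$ in the given neighbourhood. This subsheaf is open. Near a given point $u$ we can arrange that $h(u)$ is a unit, by absorbing into $\chi$ a bisection through $h(u)$. Together with the rule $\chi(h\cdot\phi)=\chi(h)\cdot\chi\phi$, this shows that $R$ is an equivalence relation.

One recovers $\Gamma$ from $R$, because if $h\cdot\chi$ is an automorphism then $h\bar\chi^{-1}$ is a bisection. One recovers $R$ from $\Gamma$, because each point of $|R|$ is represented by a pair $(\iota,\chi)$ with $\chi$ an automorphism: restrict a chart to a submanifold through its centre which is complementary to the fibres of both submersions to $M$.

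\subsection{Outer actions.}\label{outer}
Let $\cC$ be a sheaf of groups on $M$. We also write $\cC$ for the group $\hat\cC$ in $\cS/A$. An \emph{outer action} $\theta$ of $R$ on $\cC$ is a section over $R$ of the sheaf of isomorphisms $s^*\cC\to t^*\cC$ modulo inner automorphisms, compatible with composition over $R_2$.

Let $\cZ\subset\cC$ be the sheaf on $M$ of sections all of whose germs are central. \emph{If an outer action exists, then $\hat\cZ$ is the centre of $\hat\cC$ in $\cS/A$.} Indeed, let $z$ be a central section over $\phi:B\to A$. Near $u\in U$ write $z=c\bar\phi$ for a local section $c$ of $\cC$. We use the notation of the proof of Lemma \ref{points}. The pair $(\phi q,w\cdot\phi q)$ lies in $R$ near $\bar i(u)$. There $\theta$ is represented by an isomorphism $\alpha$, which is inner along $i$. The central section $\alpha(zq)$ agrees with $c\circ tw$ at $\bar i(u)$, hence near it. Since $tw$ is open, $c$ is central near $\bar\phi(u)$.

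Thus $\theta$ induces a genuine action of $R$ on $\hat\cZ$. By \ref{topos}, this makes $\cZ$ an $E$-equivariant sheaf.

\section{The type of a Lie groupoid}

\subsection{Monodromy.}\label{monodromy}
For $\xi\in\zz(B)$, consider the Morita map
\[q_\xi:B\times T\RR\to B,\qquad(b,r\partial_\tau)\mapsto b+r\xi.\]
It restricts to the identity on each slice $B\times\{\tau\}$. For a Morita map $\psi:B\to A$, equation (\ref{eq:ad}) gives
\begin{equation}\label{eq:path}
\psi q_\xi=\exp(\tau\psi\xi)\cdot(\psi q_0)
\end{equation}
wherever the exponential is defined.

Let $P$ be a torsor over an open subsheaf $F$ of $R_n$, under a sheaf of groups pulled back from $M$. Let $a=(\phi^0,\dots,\phi^n)\in F(B)$ and $\xi_0,\dots,\xi_n\in\zz(B)$. The tuple $(\phi^0q_{\xi_0},\dots,\phi^nq_{\xi_n})$ restricts to $a$ on each slice, so it lies in $F$. The pullback of $P$ along it is a torsor on $U\times\RR$ under a sheaf pulled back from $U$, and its restriction to each slice is $a^*P$. Lifting the paths $\{u\}\times[0,1]$ thus defines an automorphism
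\[m(\xi_0,\dots,\xi_n):a^*P\to a^*P,\]
the \emph{monodromy} of $P$.

Monodromy is natural in $B$ and in $P$, it is compatible with tensor products, and it is trivial if $P$ has a section over $F$. It is additive in $(\xi_0,\dots,\xi_n)$: make the same construction on $B\times T\RR^2$, and compare the diagonal of the unit square with two of its sides. Finally,
\begin{equation}\label{eq:diag}
m(\xi,\dots,\xi)=\id,
\end{equation}
because a local section $p$ of $a^*P$ gives a section $pq_\xi$ which restricts to $p$ on each slice.

\subsection{Extensions and their exponentials.}\label{extensions}
An \emph{$A$-groupoid} is a groupoid $\cG\rightrightarrows A$ in $\cS$ such that $(s,t):\cG\to A\times A$ is \'etale. Its image is an adjoint relation $R$, and its isotropy is a sheaf of groups $\cC$ on $M$. So it is an extension
\begin{equation}\label{eq:ext}
\cC\to\cG\to R,
\end{equation}
and conjugation defines an outer action $\theta$. Conversely, every extension of an adjoint relation by a sheaf of groups on $M$ is an $A$-groupoid, since a torsor under an \'etale group is \'etale.

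The \emph{exponential} of $\cG$ is the homomorphism $e:\zz\to\cC$ given by $e(\xi)=m(0,\xi)(1)$. Let $g:\phi\to\psi$ be an arrow in $\cG(B)$ and let $\xi\in\zz(B)$. Writing $g=1_\psi\, g=g\,1_\phi$ and using (\ref{eq:diag}), we find
\begin{equation}\label{eq:central}
m(0,\xi)(g)=(\psi^*e)(\xi)\;g=g\;(\phi^*e)(\xi).
\end{equation}
So $e$ takes values in $\cZ$. It is also \emph{equivariant}, in the sense that the action of $(\phi,\psi)\in R(B)$ carries $(\phi^*e)(\xi)$ to $(\psi^*e)(\xi)$. We write $e(\xi)$ for both.

By Lemma \ref{lifting}, a Lie groupoid $G$ with algebroid $A$ gives an $A$-groupoid $\hat G$. Its relation is $R_G$, and $\cC$ is the sheaf of local sections $h$ of $G$ with $h\cdot\id=\id$. By (\ref{eq:path}), $e(\xi)$ is the pointwise exponential of $\xi$ in the isotropy groups of $G$. Since $|-|$ preserves coequalizers, $E$ is the quotient of $G$ by the normal subgroupoid of values of sections of $\cC$.

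\subsection{Types.}\label{types}
A subsheaf $\Lambda\subset\zz$ is \emph{uniformly discrete} if each $0_x$ has a neighbourhood $O$ in $A$ such that every local section of $\Lambda$ with values in $O$ is zero. A \emph{type} over $M$ is a tuple $\ty=(A,R,\cC,\theta,e)$ consisting of
\begin{itemize}
\item[(a)] a Lie algebroid $A$ over $M$ with an adjoint relation $R$;
\item[(b)] a sheaf of groups $\cC$ on $M$ with an outer action $\theta$ of $R$;
\item[(c)] an equivariant homomorphism $e:\zz\to\cZ$ with uniformly discrete kernel.
\end{itemize}
By \ref{extensions} and Lemma \ref{small}, every Lie groupoid has a type. A \emph{Lie groupoid of type $\ty$} is a Lie groupoid over $M$, with identifications of its algebroid with $A$ and of its sheaf of groups with $\cC$ which carry its type to $\ty$. Isomorphisms are required to respect these identifications.

\subsection{Theorem.}\label{rep}
\emph{The functor $G\mapsto\hat G$ is an equivalence from the groupoid of Lie groupoids with algebroid $A$, and isomorphisms inducing the identity on $A$, to the groupoid of $A$-groupoids whose exponential has uniformly discrete kernel, and isomorphisms over $A$.}

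\begin{proof}
(1) Let $\cG$ be any $A$-groupoid. Its pullback along $\hat W\to A\times A$ is a sheaf on $W$, and the unit of $\cG$ is a section of this sheaf along the closed subset $M$. The section extends to a neighbourhood of $M$, uniquely as a germ. After shrinking $W$ we thus have a map
\[\lambda:\hat W\to\cG\]
over $A\times A$ which preserves units. It is \'etale, because both sides are \'etale over $A\times A$. The expressions $\lambda(ww')$ and $\lambda(w)\lambda(w')$ are two sections of one sheaf on a neighbourhood of $M$ in $W\times_MW$, and they agree along $M$. So $\lambda$ is multiplicative near the units. By (\ref{eq:path}), $\lambda(\exp\xi)=e(\xi)$ for all local sections $\xi$ of $\zz$ with values in a small $O$ as in Lemma \ref{small}.

(2) Now assume that $\ker e$ is uniformly discrete. Fix $x\in M$, and take $O$ so small that it also has the property in \ref{types}. Suppose that $\lambda(\phi,h)=\lambda(\phi,h')$, where $h$ and $h'$ have values in a sufficiently small neighbourhood $V_x$ of $1_x$. Then $h\cdot\phi=h'\cdot\phi=\psi$, so $h'=\exp(\psi\xi)h$ as in \ref{conseq}. Multiplicativity gives $e(\xi)=1$. Each germ of $\xi$ is thus pulled back from a germ of $\ker e$ with values in $O$, whence $\xi=0$. So $\lambda$ is an \'etale monomorphism on $\hat V_x$, and it identifies $\hat V_x$ with an open subsheaf of $\cG$.

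(3) By Lemma \ref{points}, any point of $|\cG|$ is represented by a point $x\in U_0$ and an arrow $b:\iota\to\chi$ in $\cG(A|_{U_0})$. Put $N=U_0\times_MV_{\bar\chi(x)}$, formed with $\bar\chi$ and $s$. Right multiplication by $b$ is an isomorphism from $A|_{U_0}\times_A\cG$, formed with $\chi$ and $s$, to $s^{-1}(A|_{U_0})$. By (2), it identifies $\hat N$ with an open subsheaf of $\cG$ containing the given point.

Gluing these open subsheaves, we find that $G=|\cG|$ is a manifold with a submersion $s:G\to M$, and that $\cG=\hat G$ as a sheaf over $A$. Then $\cG\times_A\cG$ is the sheaf associated to $G\times_MG$. By Yoneda's lemma the structure maps of $\cG$ induce smooth structure maps on $G$. The target is a submersion because inversion is a diffeomorphism. So $G$ is a Lie groupoid. The map $\lambda$ identifies $W$ with $G$ near the units, and hence identifies the algebroid of $G$ with $A$.

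(4) We must check that the target $\psi$ of an element $(\phi,h)\in\cG(B)$ is $h\cdot\phi$. Let $p_0,p_1:\hat W_B\to B$ be the two components of the map of Lemma \ref{lifting} for $B$. The maps
\[\gamma\mapsto h(t\gamma)\,\lambda\phi(\gamma)\qquad\mbox{and}\qquad\gamma\mapsto\lambda\psi(\gamma)\,h(s\gamma)\]
are two arrows $\phi p_0\to\psi p_1$ in $\cG(\hat W_B)$. They agree along the units. Since $\cG$ is \'etale over $A\times A$, they agree near the units, so $\psi=h\cdot\phi$. Thus $\cG=\hat G$ as $A$-groupoids.

(5) An isomorphism $\hat G\to\hat G'$ of $A$-groupoids comes from a unique isomorphism $G\to G'$ of Lie groupoids over $M$. By the uniqueness in (1), it commutes with the maps from $W$, so it induces the identity on $A$. Conversely, any such isomorphism $G\to G'$ clearly gives an isomorphism of $A$-groupoids.
\end{proof}

\subsection{Corollary.}\label{centreless}
\emph{Suppose that the isotropy Lie algebras of $A$ have trivial centre at a dense set of points. Then for every adjoint relation $R$, the groupoid $E$ is a Lie groupoid with algebroid $A$.}

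\medskip
Indeed $\zz=0$, so the theorem applies to $\cG=R$. In particular $A$ is integrable. For anchors which are injective on a dense set, this is due to Debord \cite{Deb}.

\part{The cohomological classification}

\section{Extensions in a topos}\label{sec:topos}
This section is formal. We use the fact that a gerbe bound by an abelian group $N$ of a topos has a global object if and only if its class in $H^2(N)$ vanishes \cite[IV.3.4]{Gir}.

\subsection{Expansions.}
Let $\cT$ be a Grothendieck topos and let $X$ be an object which covers the terminal object $1$. Let $K$ be a group in $\cT/X$ with an outer action $\theta$ of the pair groupoid $X\times X$. The centre of $K$ descends to an abelian group $Z$ of $\cT$. An \emph{extension} is a groupoid $\cG\rightrightarrows X$ such that $\cG\to X\times X$ is an epimorphism, with an identification of its isotropy with $K$, which induces $\theta$. If $K$ is the pullback of an abelian group $N$ of $\cT$ with its canonical action, we speak of a \emph{central extension} by $N$.

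Let $Y\subset X$ be a subobject which is either empty or covers $1$, and let $\cL$ be an extension over $Y$ for the restrictions of $K$ and $\theta$. An \emph{expansion} of $\cL$ is an extension $\cG$ over $X$ with an isomorphism $\cG|_Y\cong\cL$. For empty $Y$ it is simply an extension. Put
\[J_X=\ker(\ZZ[X]\to\ZZ),\qquad D=J_X/J_Y.\]
If $Y$ covers $1$, then $D=\ZZ[X]/\ZZ[Y]$, and $\Ext^n(D,Z)$ is the relative cohomology $H^n(X,Y;Z)$.

\subsection{Lemma.}\label{torsor}
\emph{If $\cL$ has an expansion, then the isomorphism classes of expansions form a principal homogeneous space under $\Ext^1(D,Z)$. The automorphism group of each expansion is $\Hom(D,Z)$.}

\begin{proof}
An extension of the abelian group $J_X$ by $N$ gives a central extension, by pullback along $(x,y)\mapsto[y]-[x]$. This functor is an equivalence. Indeed, both sides are stacks on $\cT$, so we may assume that $X$ has a global point $x_0$; then both are equivalent to the groupoid of $N$-torsors on $X$ trivialized at $x_0$. Consequently, central extensions trivialized over $Y$ are equivalent to extensions of $D$ by $N$.

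If $\cG$ is an extension and $\cQ$ is a central extension by $Z$, then $\cQ\cdot\cG=(\cQ\times_{X\times X}\cG)/Z$ is an extension. Conversely, let $\cG$ and $\cG_1$ be extensions. Both are bitorsors over $X\times X$ inducing $\theta$, so the bitorsor isomorphisms $\cG\to\cG_1$ form a $Z$-torsor $\cQ$ over $X\times X$. The tensor product of isomorphisms makes $\cQ$ a central extension, and evaluation is an isomorphism $\cQ\cdot\cG\to\cG_1$. These constructions are mutually inverse and commute with restriction to $Y$. So the groupoid of expansions, if non-empty, is equivalent to the groupoid of extensions of $D$ by $Z$.
\end{proof}

\subsection{Lemma.}\label{injective}
\emph{If $Z$ is injective, then $\cL$ has an expansion, which is unique up to isomorphism.}

\begin{proof}
Uniqueness follows from Lemma \ref{torsor}. We first prove existence locally in $\cT$. Localization preserves injectives, so we may assume that $X$ has a global point $x_0$, lying in $Y$ if $Y$ covers $1$. The $K_x$-$K_{x_0}$ bitorsors which induce $\theta(x_0,x)$ form a gerbe on $X$ bound by $Z$. It has a global object $P$, as $H^2(X;Z)=0$. Moreover $P|_Y\cong\cL(x_0,-)$, as $H^1(Y;Z)=0$. Then $\cG(x,y)=P_y\otimes P_x^{-1}$ is an expansion.

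By Lemma \ref{torsor}, the expansions therefore form a gerbe on $\cT$ bound by the sheaf $\mathcal{H}om(D,Z)$. Since $Z$ is injective, the local-to-global spectral sequence gives $H^2(\cT;\mathcal{H}om(D,Z))=\Ext^2(D,Z)=0$. So this gerbe has a global object.
\end{proof}

\subsection{Proposition.}\label{obstruction}
\emph{There is a canonical class in $\Ext^2(D,Z)$ which vanishes if and only if $\cL$ has an expansion.}

\begin{proof}
Embed $Z$ in an injective abelian group $I$ of $\cT$, and put $K'=(K\times I)/Z$. This group has centre $I$ and inherits an outer action. The extension $\cL$ induces an extension $\cL'$ by $K'$, which has an expansion $\cG'$ by Lemma \ref{injective}. The subgroup $K$ is normal in $\cG'$, and $\cG'/K$ is a central extension by $I/Z$, trivialized over $Y$ by $\cL$. We take its class in
\[\Ext^1(D,I/Z)\cong\Ext^2(D,Z).\]
If the class vanishes, the preimage in $\cG'$ of a splitting is an expansion of $\cL$. If $\cG$ is an expansion of $\cL$, then $\cG'$ is induced from $\cG$, by uniqueness, and $\cG$ provides a splitting. Any two choices of $I$ are related by a homomorphism under $Z$, which carries one construction to the other. So the class does not depend on $I$.
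\end{proof}

\section{Lie groupoids of a given type}
Fix a type $\ty=(A,R,\cC,\theta,e)$. By Theorem \ref{rep}, the Lie groupoids of type $\ty$ are the extensions (\ref{eq:ext}) which induce $\theta$ and have exponential $e$. We shall see that prescribing the exponential moves the problem from $R$ to the topological groupoid $E$.

\subsection{Relative cohomology of a groupoid.}\label{cohomology}
Let $N$ be an abelian sheaf on the simplicial space $E_\bullet$, for instance the one defined by an $E$-equivariant sheaf on $M$. Its cohomology $H^*(E;N)$ is defined in \cite[\S5.2]{Del}; see also \cite{Tu}. If $N$ is injective, then each $N_n$ is flabby and the complex $N_\bullet(E_\bullet)$ is exact in positive degrees.

For $n\ge1$, the relative group $H^n(E,M;N)$ is the value on $N$ of the $(n-1)$-st derived functor of
\[Z^1(N)=\ker(N_1(E_1)\to N_2(E_2)).\]
Equivalently, it is computed by omitting the column $E_0=M$ from the double complex of an injective resolution. So there is a long exact sequence
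\[\cdots\to H^{n-1}(M;N_0)\to H^n(E,M;N)\to H^n(E;N)\to H^n(M;N_0)\to\cdots\]
If all $N_n$ are flabby, then $H^n(E,M;N)$ is the $n$-th cohomology of $N_\bullet(E_\bullet)$ for $n\ge2$.

A \emph{multiplicative $N$-torsor} is an $N_1$-torsor $P$ on $E$ with an associative isomorphism $d_0^*P\otimes d_2^*P\to d_1^*P$ of $N_2$-torsors. These are classified by $H^2(E,M;N)$. To see this, embed $N$ in an injective $N'$, so that $H^2(E,M;N)$ is the cokernel of $Z^1(N')\to Z^1(N'/N)$. The lifts to $N'$ of a cocycle in $N'/N$ form a multiplicative $N$-torsor. Conversely, the $N'$-torsor induced by $P$ has a section. This section can be made multiplicative, because $2$-cocycles in $N'$ are coboundaries, and it is then unique up to $Z^1(N')$. It exhibits $P$ as a torsor of lifts.

\subsection{Admissible bitorsors.}
Let $\Omega\subset E$ be open. A $t^*\cC$-$s^*\cC$ bitorsor $P$ over $R|_\Omega$ is \emph{admissible} if it induces $\theta$ and its monodromy $m(0,\xi)$ is always multiplication by $e(\xi)$. By (\ref{eq:diag}) and additivity, we then have
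\begin{equation}\label{eq:adm}
m(\xi_0,\xi_1)=e(\xi_1-\xi_0).
\end{equation}
By (\ref{eq:central}), an extension inducing $\theta$ has exponential $e$ if and only if it is admissible as a bitorsor over $R$.

\subsection{Lemma.}\label{descent}
\emph{(i) A $\cZ$-torsor over an open subsheaf of $R_n$ has trivial monodromy if and only if it is trivial locally on $E_n$.}

\emph{(ii) Admissible bitorsors exist locally on $E$, and any two are isomorphic locally on $E$.}

\emph{(iii) Let $P'$, $P''$ and $P$ be admissible bitorsors defined near two composable arrows of $E$ and near their product. Then $d_0^*P'\otimes d_2^*P''\cong d_1^*P$ near the corresponding point of $E_2$.}

\begin{proof}
Take a chart $\kappa:\hat N^+\to R_n$ at the point under consideration (\ref{charts}), and a much smaller neighbourhood $N\subset N^+$ of its centre. Suppose that two elements $c=(\phi,h_1,\dots,h_n)$ and $c'=(\phi,h_1',\dots,h'_n)$ of $\hat N(B)$ have the same image $(\phi,\psi^1,\dots,\psi^n)$. By \ref{conseq}, we have $h_i'=\exp(\psi^i\xi_i)h_i$ for unique small $\xi_i\in\zz(B)$. If $N$ is small enough, the paths
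\[\tau\mapsto\exp(\tau\psi^i\xi_i)\,h_i\qquad(0\le\tau\le1)\]
stay in $N^+$. By (\ref{eq:path}), they define an element of $\hat N^+$ over a neighbourhood of $U\times[0,1]$ which lifts $(\phi q_0,\psi^1q_{\xi_1},\dots,\psi^nq_{\xi_n})$, and which restricts to $c$ and $c'$ on the two end slices. Hence, for any torsor $P$ and any section $p$ of $\kappa^*P$ over $N^+$,
\begin{equation}\label{eq:transport}
p(c')=m(0,\xi_1,\dots,\xi_n)\,p(c).
\end{equation}

(i) The torsor $\kappa^*P$ is a torsor on the manifold $N^+$, so it has a section $p$ if $N^+$ is small. If the monodromy is trivial, (\ref{eq:transport}) shows that $p$ descends to the image of $\hat N$. This is an open subsheaf containing the given point. The converse was noted in \ref{monodromy}.

(ii) Take $n=1$ and write $\xi=\xi_1$. If $N^+$ is small, $\theta$ is represented over $N^+$ by an isomorphism $\alpha:s^*\cC\to t^*\cC$. Along the above path, $\alpha$ is an isomorphism between two sheaves pulled back from $U$, so it does not depend on $\tau$. Thus $\alpha(c)=\alpha(c')$, and $\alpha$ descends to the image $F$ of $\hat N$. There it defines a bitorsor $P_0$ which induces $\theta$ and has a section, hence has trivial monodromy.

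For small $N$, the sections $\xi$ attached to pairs $(c,c')$ and $(c',c'')$ add up to the one attached to $(c,c'')$, by uniqueness. So $(c,c')\mapsto e(\xi)$ is a cocycle on $\hat N\times_F\hat N$. It defines a $\cZ$-torsor $L$ over $F$, with a section $l$ over $\hat N$ such that $l(c')=e(\xi)l(c)$. Now let $c\in\hat N(B)$, and let $\xi$ be a central germ so small that its path from $c$ stays in $N$. As in (\ref{eq:transport}), the monodromy $m(0,\xi)$ of $L$ is $e(\xi)$. By additivity the same holds for every $\xi$. So $L\otimes P_0$ is admissible.

The isomorphisms between two admissible bitorsors form a $\cZ$-torsor with trivial monodromy. By (i), it has sections locally on $E$.

(iii) Both bitorsors induce $d_1^*\theta$. By (\ref{eq:adm}) and the equivariance of $e$, both have monodromy $m(\xi_0,\xi_1,\xi_2)=e(\xi_2-\xi_0)$. Apply (i) to the $\cZ$-torsor of isomorphisms between them.
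\end{proof}

\subsection{Theorem.}\label{main}
\emph{Let $\ty=(A,R,\cC,\theta,e)$ be a type over $M$, with groupoid $E=|R|$ and centre $\cZ$.}

\emph{(i) There is a canonical class $o(\ty)\in H^3(E,M;\cZ)$ which vanishes if and only if there is a Lie groupoid of type $\ty$.}

\emph{(ii) If $o(\ty)=0$, the isomorphism classes of Lie groupoids of type $\ty$ form a principal homogeneous space under $H^2(E,M;\cZ)$. Each of these groupoids has automorphism group $H^1(E,M;\cZ)$.}

\begin{proof}
We apply Section \ref{sec:topos} to
\[\cT=\cS/(A/R),\qquad X=A,\qquad Y=\emptyset,\qquad K=\cC.\]
In $\cT$ we have $X^{n+1}=R_n$. An abelian group $N$ of $\cT$ defines a sheaf $N_\bullet$ on $E_\bullet$, by $N_n(\Omega)=N(R_n|_\Omega)$. By \ref{topos} and \ref{outer}, the sheaf $Z_\bullet$ defined by the centre is the one given by the $E$-sheaf $\cZ$.

(i) Embed $Z$ in an injective $I$ of $\cT$. Each $I_n$ is flabby. The complex $I(X^{\bullet+1})$ is exact in positive degrees, because $\ZZ[X^{\bullet+1}]$ is a resolution of $\ZZ$. So $H^n(E,M;I_\bullet)=0$ for $n\ge2$. Let $Q=I_\bullet/Z_\bullet$, the quotient being formed on $E_\bullet$. The connecting map
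\[\partial:H^2(E,M;Q)\to H^3(E,M;\cZ)\]
is then an isomorphism.

Let $\cG'$ be the extension of $R$ by $(\cC\times I)/Z$ given by Lemma \ref{injective}. For $\Omega$ open in $E$, let $\cP(\Omega)$ be the set of subsheaves of $\cG'$ over $R|_\Omega$ which are admissible $\cC$-bitorsors. This is a sheaf on $E$, on which $I_1$ acts by multiplication.

The sheaf $\cP$ is a $Q_1$-torsor. Indeed, admissible bitorsors exist locally, by Lemma \ref{descent}(ii). The bitorsor $(P\times I)/Z$ induced by such a $P$ differs from $\cG'$ by an $I$-torsor over $R|_\Omega$, which is trivial. So $P$ embeds in $\cG'$, and $\cP$ has local sections. Any two local sections are locally isomorphic, again by Lemma \ref{descent}(ii). An isomorphism between them extends to an automorphism of the bitorsor $\cG'$, which is multiplication by a section of $I_1$. So the action is locally transitive, and its stabilizers are $Z_1$.

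The torsor $\cP$ is multiplicative. Let $P'$, $P''$ and $P$ be local sections as in Lemma \ref{descent}(iii). By that lemma and the argument just given, the product $P'P''$, formed in $\cG'$ over an open subsheaf of $R_2$, is locally on $E_2$ equal to $i\cdot d_1^*P$. Here $i$ is a section of $I_2$, unique modulo $Z_2$. This defines an isomorphism $d_0^*\cP\otimes d_2^*\cP\to d_1^*\cP$ of $Q_2$-torsors. It is associative because composition in $\cG'$ is. We define
\[o(\ty)=\partial[\cP].\]
As in Proposition \ref{obstruction}, this does not depend on $I$.

Now $o(\ty)=0$ if and only if $\cP$ has a multiplicative global section. Such a section is an admissible sub-bitorsor $\cG\subset\cG'$ which is closed under composition. Over the diagonal it is a coset of $\cC$ closed under multiplication, so it equals $\cC$. Hence $\cG$ is a subgroupoid, and it is an extension of $R$ by $\cC$ with outer action $\theta$ and exponential $e$. By Theorem \ref{rep}, it is a Lie groupoid of type $\ty$. Conversely, let $G$ be a Lie groupoid of type $\ty$. By the uniqueness in Lemma \ref{injective}, $\cG'$ is induced from $\hat G$. Then $\hat G\subset\cG'$ is a multiplicative section of $\cP$.

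(ii) Let $G$ be a Lie groupoid of type $\ty$. By the proof of Lemma \ref{torsor}, the functor $\cQ\mapsto\cQ\cdot\hat G$ is an equivalence from central extensions of $R$ by $Z$ to extensions by $\cC$ inducing $\theta$. The monodromy of $\cQ\cdot\hat G$ is the product of those of $\cQ$ and $\hat G$. So $\cQ\cdot\hat G$ has exponential $e$ exactly when $\cQ$ has trivial monodromy. By Lemma \ref{descent}(i), this means that $\cQ$ is trivial locally on $E$.

Such a torsor is given by a \v Cech cocycle in $Z_1$ for an open cover of $E$. Its morphisms and its multiplication are given by local sections of $Z_1$ and $Z_2$. So these central extensions are equivalent to multiplicative $\cZ$-torsors on $E$. The assertion now follows from \ref{cohomology} and Theorem \ref{rep}.
\end{proof}

\subsection{Remarks.}\label{remarks}
(1) Every Lie groupoid has a type, and isomorphic groupoids have isomorphic types. So the isomorphism classes of all Lie groupoids over $M$ correspond to pairs consisting of an isomorphism class of types $\ty$ with $o(\ty)=0$, and an orbit of the automorphism group of $\ty$ on the principal homogeneous space in (ii).

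(2) Second countability depends only on the type. If $G$ is second countable, so is $E$. Any other groupoid of the same type is diffeomorphic to $G$ over each member of an open cover of $E$, and the cover can be taken countable.

\subsection{Examples.}
(1) Let $M$ be connected, and let $A=TM\oplus\RR$ with the bracket defined by a closed $2$-form $\omega$. Call two Morita maps related if they identify the isotropy with $\RR$ in the same way. Let $\cC$ be the constant sheaf $\RR/\ZZ$, with trivial action, and let $e$ be the quotient map. Then $E=M\times M$, so $H^n(E,M;\cZ)=H^{n-1}(M;\RR/\ZZ)$ for $n\ge2$. The groupoids of this type are the gauge groupoids of circle bundles with a connection of curvature $\omega$. Theorem \ref{main} gives the obstruction in $H^2(M;\RR/\ZZ)$ and the classification by $H^1(M;\RR/\ZZ)$ familiar from prequantization. In particular $o(\ty)\neq0$ if $\omega$ is not integral.

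(2) Let a Lie group $H$ act on $M$, freely on a dense set, and let $R$ be the relation of $H\ltimes M$. Then $\zz=0$ and $E=H\ltimes M$. Every sheaf of groups with an outer action defines a type, and the groups in Theorem \ref{main} are equivariant cohomology groups relative to $M$.

(3) Let $G$ have connected and simply connected source fibres. A central extension $\cQ$ of $R_G$ by $\cZ$ pulls back to a torsor on $G$ under $s^{-1}\cZ$. This torsor has a unique section extending the unit, and the section is multiplicative by uniqueness. So $\cQ$ is the pushout of $\hat G$ along a unique equivariant homomorphism $v:\cC\to\cZ$, and its exponential is $ve$. Hence
\[H^2(E,M;\cZ)=\Hom_G(\cC/e(\zz),\cZ).\]
Take for instance the coadjoint action groupoid of $SU(2)$ on $\RR^3$. Here $E$ is not a Lie groupoid: it is $SO(3)$ over the origin and the pair groupoid over each sphere. The sheaf $\cC/e(\zz)$ is $\ZZ/2$ concentrated at the origin, and $\cZ$ has no non-trivial section supported there. So this groupoid is the only one of its type.

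\section{Restriction to a transversal}

\subsection{Complete transversals.}
Let $\ty$ be a type over $M$, and let $T\subset M$ be a submanifold transverse to the anchor. The pullback algebroid $A_T$ is a subobject of $A$ in $\cS$, and $R$, $\cC$, $\theta$ and $e$ restrict to it. We call $T$ \emph{complete} if $A_T\to A/R$ is an epimorphism.

If $G$ has type $\ty$, completeness says that $T$ meets every orbit of $G$, because $s:t^{-1}(T)\to M$ is a submersion. Moreover the $A_T$-groupoid of the restriction $G_T$ is the restriction of $\hat G$, so $G_T$ has the restricted type.

We write $H^*(M,T;-)$ for the relative groups defined by the mapping cone of restriction from $M$ to $T$.

\subsection{Theorem.}\label{transversal}
\emph{Let $T$ be a complete transversal for a type $\ty$, and let $L$ be a Lie groupoid over $T$ whose type is the restriction of $\ty$. There is a canonical class in $H^2(M,T;\cZ)$ which vanishes if and only if $L\cong G_T$ for a Lie groupoid $G$ of type $\ty$. In that case, the isomorphism classes of pairs $(G,\ G_T\cong L)$ form a principal homogeneous space under $H^1(M,T;\cZ)$, and each pair has automorphism group $H^0(M,T;\cZ)$.}

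\begin{proof}
Apply Lemma \ref{torsor} and Proposition \ref{obstruction} with $\cT$, $X$ and $K$ as in the proof of Theorem \ref{main}, and with $Y=A_T$ and $\cL=\hat L$. The exponential of an expansion is equivariant and agrees with $e$ over $A_T$. Since $A_T$ covers $A/R$, it equals $e$. So by Theorem \ref{rep}, the expansions are exactly the pairs in the statement.

Restricting an abelian group of $\cT$ to the open sets of $M$, or of $T$, is an exact functor which takes injectives to flabby sheaves. Hence $H^n(X,Y;Z)=H^n(M,T;\cZ)$.
\end{proof}

\subsection{The regular case.}
The data fixed in \cite{Mo} are a bundle of Lie groups and a foliation groupoid, and they differ from our type. For comparison, we record what Section \ref{sec:topos} gives for these data.

From now on $E$ is any Lie groupoid over $M$, and $K$ is a bundle of Lie groups over $M$, not necessarily locally trivial. An outer action $\theta$ is given by smooth local isomorphisms $s^*K\to t^*K$ over $E$, modulo conjugation by local sections, compatibly with composition. For a manifold $N$ over $M$, let $Z_K$ be the sheaf on $N$ of smooth sections of the pullback of $K$ which are central at every point. This gives sheaves on $M$, on $T$ and on $E_\bullet$.

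Part (i) below is Giraud's theory in the language of groupoids; compare \cite[Theorems 8.2 and 12.3]{Mo} and \cite{Tu,LSX}. Part (ii) should be compared with \cite[Theorem 6.6 and Proposition 10.4]{Mo}.

\subsection{Theorem.}\label{regular}
\emph{(i) An extension of Lie groupoids $K\to G\to E$ inducing $\theta$ exists if and only if a class in $H^3(E,M;Z_K)$ vanishes. The isomorphism classes of such extensions then form a principal homogeneous space under $H^2(E,M;Z_K)$.}

\emph{(ii) Let $T$ be a complete transversal for $E$. An extension $K_T\to L\to E_T$ inducing the restriction of $\theta$ has an expansion to $M$ inducing $\theta$ if and only if a class in $H^2(M,T;Z_K)$ vanishes. The isomorphism classes of expansions then form a principal homogeneous space under $H^1(M,T;Z_K)$.}

\begin{proof}
Let $\cT$ be the topos of left $E$-objects in sheaves on the site of manifolds. Let $X$ be $E$ acting on itself, and let $Y$ be empty in (i) and $s^{-1}(T)$ in (ii). The latter covers $1$, because $t:s^{-1}(T)\to M$ is a surjective submersion. The topos $\cT/X^{n+1}$ is that of sheaves on manifolds over $E_n$, and $\cT/Y$ is that of sheaves on manifolds over $T$. The centre of $K$ in $\cT/X$ is $Z_K$.

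An extension in the sense of Section \ref{sec:topos} is a $K$-torsor over the manifold $E$. It is therefore a manifold, and an extension of Lie groupoids. As before, $\Ext^n(D,Z)=H^n(M,T;Z_K)$ in case (ii). In case (i), restriction $N\mapsto N_\bullet$ to the open sets of the manifolds $E_n$ is exact, it takes injectives to $Z^1$-acyclic sheaves, and $\Hom(J_X,N)=Z^1(N_\bullet)$. So $\Ext^n(D,Z)=H^{n+1}(E,M;Z_K)$. Now apply Lemma \ref{torsor} and Proposition \ref{obstruction}.
\end{proof}

\subsection{Example.}\label{counter}
The vanishing of the absolute group $H^2(M;Z_K)$ does not suffice in (ii), even for abelian $K$. Let $M=\RR^3\times\RR$, let $E=M\times_{\RR^3}M$, and let $K=M\times S^1$ with the trivial action. Then $H^2(M;Z_K)=H^3(\RR^4;\ZZ)=0$. A closed complete transversal is given by $T=T_0\cup T_1$, where
\[T_0=\RR^3\times\{0\},\qquad T_1=\{(x,1/|x|)\mid x\ne0\}.\]
Let $P$ be the Hopf circle bundle on $\RR^3\setminus\{0\}$. Define a central extension $L$ of $E_T$ by taking $T_i\times S^1$ for the arrows from $T_i$ to itself, $P$ for the arrows from $T_0$ to $T_1$, and $P^{-1}$ for those from $T_1$ to $T_0$.

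Any extension of $E$ by $K$ is a circle bundle over $E\cong\RR^5$, and is therefore trivial as a bundle. Since $P$ is not trivial, $L$ is not the restriction of any extension over $M$. Its obstruction is a non-zero element of $H^2(M,T;Z_K)\cong H^2(T;\ZZ)\cong\ZZ$. Thus in Corollary 5.2 and in the second sentence of Theorem 6.6 of \cite{Mo}, the cohomology of $M$ should be replaced by that of the pair $(M,T)$.

\end{document}
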